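\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{THM}{Theorem}
\newtheorem{LEM}{Lemma}
\newtheorem{COR}{Corollary}
\theoremstyle{definition}
\newtheorem*{EX}{Example}
\newtheorem*{REM}{Remark}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\RR}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ric}{ric}
\DeclareMathOperator{\tr}{trace}

\title[Uniform compactness and the finiteness problem]
{On the uniform compactness of the set of invariant Einstein metrics
and the finiteness problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G/H$ be an $n$-dimensional homogeneous space of a compact semisimple Lie
group, and $Q$ the negative of the Killing form. We prove that every invariant
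Riemannian metric with $\ric(g)=g$ satisfies $n^{-C}Q\le g\le n^{Cn}Q$, where
$C$ is an absolute constant. This makes the compactness theorem of B\"ohm, Wang
and Ziller effective and uniform in $G/H$, with no assumption on the isotropy
representation.

We also construct a simply connected homogeneous space of a compact
disconnected group, with a simple spectrum of the isotropy representation, on
which the algebraic Einstein equation has an explicit two-parameter family of
real solutions. Thus the finiteness conjecture is false for real solutions, and
hence for complex ones. These solutions are indefinite metrics. The conjecture
remains open for positive definite metrics.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $M=G/H$ be a connected homogeneous manifold of dimension $n\ge2$ with finite
fundamental group, where the Lie group $G$ is compact and may be disconnected.
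B\"ohm, Wang and Ziller \cite{BWZ} proved that the set $\mathcal E_1$ of
invariant Einstein metrics of volume $1$ is compact. Graev \cite{Gr} gave another
approach, by means of the moment polytope, for spaces with a \emph{simple
spectrum}, i.e., with pairwise inequivalent irreducible submodules of $\fg/\fh$.

Both arguments deal with one space at a time and give no estimate. Recently
Krishnan, Wolff and Zarei \cite{KWZ} obtained bounds that are uniform over the
homogeneous torus bundles with a fixed base, for metrics with an additional torus
symmetry. Fang \cite{Fang} obtained explicit bounds for one series of quotients
of $PU(2^k)$.

We prove an estimate for all spaces and all invariant Einstein metrics
(Theorem~\ref{T1}). One may suppose that $G$ is semisimple. If $Q$ is the
negative of its Killing form and $\ric(g)=g$, then
$$
n^{-C}\,Q\le g\le n^{Cn}\,Q
$$
with an absolute, computable constant $C$. The lower bound is optimal up to the
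value of $C$. We do not know whether the upper bound can be made polynomial.

One would like to replace compactness by finiteness. The finiteness conjecture
of \cite{BWZ}, in the wording recorded in \cite{BF}, says that on a space with a
simple spectrum the algebraic Einstein equation has finitely many real solutions.
The same question for complex solutions is the subject of \cite[\S7]{Gr}. The
number of \emph{isolated} solutions is at most a central Delannoy number
\cite{Gr,BF}, and for generic coefficients all solutions are isolated \cite{BF}.

We show that in general both questions have a negative answer
(Theorem~\ref{T2}). The example is a product of eight Stiefel manifolds
$SO(12)/SO(8)$, with $25$ isotropy summands. Its group $G$ is disconnected, as is
allowed in \cite{Gr}, and its solutions have signature $(296,8)$. So we do not
settle the finiteness problem for Riemannian metrics, nor for connected groups.

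In \S\ref{s1} we fix the notation. In \S\ref{s2} we introduce a curvature-like
quantity $K$ and estimate it by the extreme eigenvalues of $g$. In \S\ref{s3} and
\S\ref{s4} we estimate these eigenvalues by $K$. The three inequalities are
combined in \S\ref{s5}. In \S\ref{s6} and \S\ref{s7}, which use only \S\ref{s1},
we construct the example and solve its Einstein equation.

\section{Invariant metrics and the Einstein equation}\label{s1}

Let $B$ be the Killing form of $\fg$, let $Q$ be an $\Ad(G)$-invariant Euclidean
scalar product with norm $|\cdot|$, and let $\fg=\fh+\fm$ be the $Q$-orthogonal
decomposition. For an invariant Riemannian metric $g$, a $g$-orthonormal basis
$X_i$ of $\fm$, and $X\in\fm$, we have \cite[7.38]{Be}
\begin{equation}\label{ric}
\ric(X,X)=-\frac12B(X,X)-\frac12\sum_i g([X,X_i]_\fm,[X,X_i]_\fm)
+\frac14\sum_{i,j}g([X_i,X_j]_\fm,X)^2 .
\end{equation}
Choose a $Q$-orthonormal basis $e_1,\dots,e_n$ of $\fm$ with
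$g(e_i,e_j)=x_i\delta_{ij}$, and a $Q$-orthonormal basis $z_\nu$ of $\fh$. The
eigenspaces of $g$ are $H$-invariant. As in \cite{WZ}, put
$$
[ijk]=Q([e_i,e_j],e_k)^2,\qquad
h_i=\sum_\nu|[z_\nu,e_i]|^2=\sum_j|[e_i,e_j]_\fh|^2 .
$$
The symbol $[ijk]$ is symmetric, and $-B(e_i,e_i)=2h_i+\sum_{j,k}[ijk]$. By
\eqref{ric}, the diagonal part of the equation $\ric(g)=g$ is
\begin{equation}\label{E}
x_i=h_i+\frac14\sum_{j,k}[ijk]\,\frac{x_i^2-(x_j-x_k)^2}{x_jx_k},
\qquad 1\le i\le n .
\end{equation}

If the spectrum is simple, every invariant symmetric form is a sum of multiples
of $Q$ on the $d$ irreducible submodules. Then \eqref{E} is equivalent to
$\ric(g)=g$, and is a system of $d$ equations in $d$ unknowns. It is called the
{\bf algebraic Einstein equation}. Its solutions in $(\RR\setminus0)^d$ are the
invariant pseudo-Riemannian metrics with $\ric(g)=g$.

\medskip
{\bf Conventions for \S\S\ref{s2}--\ref{s4}.} The groups $G$ and $H$ are
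connected, $G$ is semisimple, $N=\dim G$, and $Q=-B$. The metric $g$ is
Riemannian, $\ric(g)=g$, and $x_1\le\dots\le x_n$. By $\|\cdot\|$ we denote the
Hilbert--Schmidt norm with respect to $Q$. Thus
$$
\|\ad X\|=|X|,\qquad 2h_i+\sum_{j,k}[ijk]=1 .
$$
In particular, \eqref{E} with $i=1$ gives $x_1\le1/2$.

\section{Weighted traces of the Ricci tensor}\label{s2}

Given a triple $(i,j,k)$, we write $a\ge b\ge c$ for the numbers $x_i,x_j,x_k$ in
decreasing order, and put
$$
D=a-b,\qquad \kappa=\kappa_{ijk}=\frac1b+\frac{D^2}{abc}.
$$
Let $\log_+x=\max(0,\log x)$, and define
$$
K=1+\sum_i\frac{h_i}{x_i}+\sum_{i,j,k}[ijk]\,\kappa_{ijk},\qquad
L=1+\log_+x_n .
$$
These numbers do not depend on the choice of the eigenbasis $e_i$.

\begin{LEM}\label{L1}
We have $K\le1500\,nL\,x_1^{-1/3}$.
\end{LEM}

\begin{proof}
Let $f\ge0$ be a non-decreasing function. Multiply \eqref{E} by $f(x_i)/x_i$, sum
over $i$ and symmetrize. (The case $f(x)=x$ is used in \cite[\S2]{Fang}.) We get
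\begin{equation}\label{W}
\sum_if(x_i)=\sum_i\frac{h_if(x_i)}{x_i}+\frac1{12}\sum_{i,j,k}[ijk]\,T_f,
\end{equation}
where
$$
abc\,T_f=(a+b-c)\bigl(D(f(a)-f(b))+c(f(a)+f(b))\bigr)-(D^2-c^2)f(c).
$$
Since $a+b-c\ge a$,
\begin{equation}\label{T}
T_f\ge\frac{f(a)}b+\frac D{bc}\Bigl(f(a)-f(b)-\frac Da\,f(c)\Bigr).
\end{equation}

First take $f=\log_+$. If $c\le1$, then $T_f\ge0$. If $c\le1$ and $a>3$, then
$f(a)\ge1$ and $f(a)-f(b)\ge D/a$, so $T_f\ge\kappa$. If $c>1$, put
$\theta=a/(bc)$. Then $0\le D/(bc)\le\theta$ and $\kappa\le1+D/(bc)$, so
$$
T_f-\kappa\ge-1+\frac D{bc}(\log\theta-1)
\ge-1+\min(0,\theta\log\theta-\theta)\ge-2 .
$$
Thus $T_f\ge-2$ always, and $T_f\ge\kappa-2$ for $a>3$. As $\sum[ijk]\le n$,
identity \eqref{W} gives
$$
K':=\sum_{a>3}[ijk]\,\kappa\le12n\log_+x_n+2n\le12nL .
$$

Now take $f(x)=\min(x,3)^{1/3}<2$. By \eqref{T}, $T_f\ge-2\kappa$ for all
triples. We claim that $T_f\ge a^{1/3}\kappa/30$ for $a\le3$. By homogeneity we
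may check this for $a=1$, $b=1-D$. We have $1-b^{1/3}\ge D/3+D^2/9$. The
inequality of arithmetic and geometric means gives
$c^{1/3}D^2\le0.9\,c+0.41\,D^3$, because $27\cdot0.9\cdot0.205^2>1$. Since
$D\le1$, we obtain from \eqref{T}
$$
bc\,T_f\ge c+D(1-b^{1/3})-c^{1/3}D^2
\ge\frac c{10}+\Bigl(\frac49-0.41\Bigr)D^2
\ge\frac{c+D^2}{30}=\frac{bc\,\kappa}{30},
$$
as claimed. Hence \eqref{W} gives
$$
\frac{x_1^{1/3}}{360}\,(K-1-K')\le2n+\frac{K'}6\le4nL ,
$$
and the lemma follows.
\end{proof}

\section{Short directions}\label{s3}

If $K$ is bounded, then vectors that are short for $g$ almost commute. The next
lemma limits this phenomenon. Note that its bound does not depend on $t$.

\begin{LEM}\label{L2}
Let $u,u'\in\fg$ be orthonormal, and let $[z,u]=tu'$, $[z,u']=-tu$ for some
$z\in\fg$ and $t>0$. Then $|[u,u']|^2\ge N^{-3}$.
\end{LEM}

\begin{proof}
On $\fg^{\mathbb C}$ consider $Z=-\sqrt{-1}\,\ad z$ and
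$E=\ad(u-\sqrt{-1}\,u')$. Then $Z$ is Hermitian, and
$$
[Z,E]=tE,\qquad \|E\|^2=2,\qquad \|[E,E^*]\|=2|[u,u']| .
$$
Number the eigenspaces of $Z$ by $1,2,\dots$ in increasing order of the
eigenvalues, and let $F$ be multiplication by $r$ on the $r$-th eigenspace. Then
$\|F\|\le N^{3/2}$. A block $E_{rs}$ of $E$ can be non-zero only for $r>s$.
Therefore
$$
2\le\sum_{r,s}(r-s)\|E_{rs}\|^2=\tr(F[E,E^*])\le2N^{3/2}|[u,u']| .
$$
The lemma follows.
\end{proof}

\begin{LEM}\label{L3}
We have $x_1^{-1}\le13N^5K^2$.
\end{LEM}

\begin{proof}
Suppose that some $z\in\fh$ acts non-trivially on the eigenspace of $g$ with
eigenvalue $x$. This eigenspace contains a pair $u,u'$ as in Lemma~\ref{L2}, and
we may take $u=e_i$, $u'=e_j$. The middle one of the numbers $x,x,x_k$ is $x$. So
$N^{-3}\le h_i+\sum_k[ijk]\le xK$. Consequently,
\begin{equation}\label{H}
x_i^{-1}\le N^3K\quad\text{whenever } h_i\ne0 .
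\end{equation}
It remains to consider the case where $e=e_1$ commutes with $\fh$.

We replace $e$ by a vector $v$ on which all roots that are small on $e$ vanish.
Choose a maximal abelian subalgebra containing $e$, and simple roots $\alpha_j$,
regarded as real linear forms, with $\alpha_j(e)\ge0$. Let $\omega_j$ be the
dual basis. The coefficients of a root are at most $6$ in absolute value, so
$|\omega_j|^2=\sum_\alpha\alpha(\omega_j)^2\le36N$. Since
$e=\sum\alpha_j(e)\omega_j$ is a unit vector, one of the summands
$v=\alpha_j(e)\omega_j$ satisfies $Q(v,e)\ge1/N$. For this $j$ we get
$\alpha_j(e)\ge1/(6N^{3/2})$.

For a positive root $\alpha$ we have $0\le\alpha(v)\le\alpha(e)$, and
$\alpha(v)\ne0$ implies $\alpha(e)\ge\alpha_j(e)$. Hence $|v|\le1$, and $v$
commutes with the centralizer of $e$, in particular with $\fh$. Moreover,
$$
\ad v=(\ad e)\,S\,(\ad e),
$$
where $S$ is diagonal in the root decomposition and has operator norm at most
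$6N^{3/2}$.

Define $W$ by $We_i=e_i/x_i$ and $W\fh=0$. Since $[e,\fm]\subset\fm$ and $x_1$ is
the least eigenvalue,
$$
\|(\ad e)W^{1/2}\|^2=\sum_{j,k}\frac{[1jk]}{x_j}\le K .
$$
So $\|W^{1/2}(\ad v)W^{1/2}\|\le6N^{3/2}K$. The operator $\ad v_\fh$ commutes
with $W$, and \eqref{H} gives
$$
\|W^{1/2}(\ad v_\fh)W^{1/2}\|^2\le\sum_i\frac{h_i}{x_i^2}\le N^3K^2 .
$$
Thus $\|W^{1/2}(\ad v_\fm)W^{1/2}\|\le7N^{3/2}K$.

Apply \eqref{ric} to $X=Wv$. This vector commutes with $\fh$, so $\ad X$
restricts to an operator $Y$ on $\fm$, and $B(X,X)=\tr Y^2$. The first two terms
of \eqref{ric} add up to $-\frac12\tr(Y^2+Y^\dagger Y)\le0$, where $Y^\dagger$ is
the $g$-adjoint. Hence
$$
\frac1{N^2x_1}\le Q(Wv,v)=g(X,X)=\ric(X,X)
\le\frac14\|W^{1/2}(\ad v_\fm)W^{1/2}\|^2\le\frac{49}4N^3K^2 .
$$
This proves the lemma.
\end{proof}

\section{Long directions}\label{s4}

It is well known that a growing gap between eigenvalues produces a subalgebra in
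the limit; cf.\ \cite{WZ,BWZ,Pe}. We bound the gaps without passing to a limit.

By the theorem of Lichnerowicz \cite{Li}, the first positive eigenvalue of the
Laplacian of a closed $n$-manifold with $\ric\ge g$ is at least $n/(n-1)>1$. Let
$F$ be an $H$-invariant operator on $\fg$, and let $\bar F$ be the mean value of
the map $\sigma H\mapsto\Ad(\sigma)F\Ad(\sigma)^{-1}$. The energy density of this
map and its distance from $\bar F$ are constant on $G/H$. So the Poincar\'e
inequality for its components reads
\begin{equation}\label{P}
\|F-\bar F\|^2\le\sum_i\frac{\|[\ad e_i,F]\|^2}{x_i}.
\end{equation}
We use it for orthoprojectors $F$. For them $\|[Y,F]\|\le\|Y\|$ for every
operator $Y$, and $\bar F$ is a scalar from $[0,1]$ on each simple ideal of $\fg$.

\begin{LEM}\label{L4}
We have $x_n\le R_0^{\,n}$, where $R_0=4N^4(n+8K)/x_1$.
\end{LEM}

\begin{proof}
Since $x_1<1$, it suffices to show that $R:=x_{m+1}/\max(1,x_m)$ is at most $R_0$
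for each $m<n$. We may assume $R\ge2$. Put $\delta^2=(n+8K)/R$, and let $P$ be
the orthoprojector onto the span of $e_{m+1},\dots,e_n$.

Consider \eqref{P} for $F=P$. The terms with $i>m$ contribute at most $n/R$. For
$i\le m$ we have $\|[\ad e_i,P]\|^2=2\sum_{j\le m<k}[ijk]$, because $\fh$
preserves the eigenspaces. In such a triple $a\ge Rb$, so
$$
\frac1{x_i}\le\frac1c\le\frac{ab}{D^2}\,\kappa\le\frac{4\kappa}R .
$$
Therefore $\|P-\bar P\|\le\delta$. As $P$ has the eigenvalue $1$, there is a
simple ideal $\fg'$ on which $\bar P\ge1-\delta$. For the orthoprojector $\Pi$
onto $\fg'$ we obtain
\begin{equation}\label{I}
\|\Pi(1-P)\|\le\|\bar P-P\|+\|\Pi(1-\bar P)\|\le2\sqrt N\,\delta .
\end{equation}

Suppose that $\Pi\fh=\fg'$. Then $\Pi$ maps a simple ideal $\mathfrak s$ of $\fh$
isomorphically onto $\fg'$. Take an orthonormal basis $u,u'$ of a root plane of
$\mathfrak s$. Comparing the Killing forms of $\mathfrak s$ and $\fg'$, we see
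that $\|\ad u|_{\mathfrak s}\|=|\Pi u|$. Since $Pu=0$, Lemma~\ref{L2} and
\eqref{I} give
$$
N^{-3}\le|[u,u']|^2\le|\Pi u|^2\le4N\delta^2 .
$$
Hence $R\le4N^4(n+8K)\le R_0$.

Suppose now that $\Pi\fh\ne\fg'$. Then $\fg'$ has a proper non-zero $H$-invariant
subspace, namely $\Pi\fh$, or any line if $\Pi\fh=0$. Let $k$ be its dimension
and $F$ the orthoprojector onto it. By \eqref{P} and \eqref{I},
$$
\frac12\le k\Bigl(1-\frac k{\dim\fg'}\Bigr)=\|F-\bar F\|^2
\le\sum_i\frac{|\Pi e_i|^2}{x_i}
\le\frac{4N\delta^2}{x_1}+\frac nR\le\frac{5N\delta^2}{x_1}.
$$
Hence $R\le10N(n+8K)/x_1\le R_0$.
\end{proof}

\section{Uniform compactness}\label{s5}

\begin{THM}\label{T1}
There is an absolute constant $C$ with the following property. Let $G/H$ be a
connected homogeneous space of dimension $n\ge2$ of a compact semisimple Lie
group, and let $Q=-B$. Then every invariant Riemannian metric $g$ with
$\ric(g)=g$ satisfies
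$$
n^{-C}\,Q|_\fm\le g\le n^{Cn}\,Q|_\fm .
$$
\end{THM}

\begin{proof}
Pass to the identity components of $G$ and $H$, and discard the simple ideals of
$\fg$ contained in $\fh$. This does not change the numbers $x_i$. The action is
now almost effective, so $N\le n(n+1)/2$. By Lemmas~\ref{L1} and~\ref{L3},
$$
x_1^{-1}\le13N^5(1500\,nL)^2x_1^{-2/3}.
$$
Hence $x_1^{-1}\le(nL)^{C_1}$, where $C_1,C_2,\dots$ denote absolute constants.
Using Lemma~\ref{L1} again, we get $R_0\le(nL)^{C_2}$. Now Lemma~\ref{L4} gives
$$
L\le1+C_2\,n\log(nL),
$$
so $L\le C_3\,n\log n$. This is the upper bound. Substituting it into
$x_1^{-1}\le(nL)^{C_1}$, we obtain the lower bound.
\end{proof}

Theorem~\ref{T1} contains the compactness theorem of \cite{BWZ,Gr}. Indeed, let
$G$ be any compact Lie group, and let $G/H$ be connected with finite fundamental
group. Then the semisimple part of the identity component of $G$ is transitive.
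Every Einstein constant is positive, since the right side of \eqref{E} is
positive for the largest $x_i$. So rescaling identifies $\mathcal E_1$ with the
set $\{g:\ric(g)=g\}$. By the theorem this closed semialgebraic set is compact,
and it has finitely many path components.

We can also let the subgroup $H$ vary. The following corollary removes the
assumption of submersion type from the precompactness theorem of \cite{KWZ}.

\begin{COR}
Let $G$ be compact and semisimple, and let $(G/H_\nu,g_\nu)$ be a sequence of
connected homogeneous Riemannian spaces of the same dimension with
$\ric(g_\nu)=g_\nu$. Then a subsequence of $(\fh_\nu,g_\nu)$ converges to a pair
$(\fh,g)$, where $\fh$ is a subalgebra and $g$ is a positive definite
$\ad\fh$-invariant scalar product on $\fh^\perp$ with $\ric(g)=g$.
\end{COR}

\begin{proof}
Extend $g_\nu$ by zero on $\fh_\nu$. By Theorem~\ref{T1} and the compactness of
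the Grassmannian, a subsequence converges, and the limit form is positive
definite on $\fh^\perp$. Formula \eqref{ric} passes to the limit.
\end{proof}

If $\fh$ generates a non-closed subgroup, the limit space is defined only locally.

\begin{EX}
Let $G=SU(2)^r$ and $H=\{1\}$, so that $n=3r$. The diffeomorphism
$(\sigma_1,\dots,\sigma_r)\mapsto
(\sigma_1,\sigma_2\sigma_1^{-1},\dots,\sigma_r\sigma_1^{-1})$
conjugates left translations to two-sided ones. So it pulls the bi-invariant
metric $Q/4$ back to the left-invariant metric
$$
g(X,X)=\frac14\Bigl(|X_1|^2+\sum_{i>1}|X_i-X_1|^2\Bigr),\qquad\ric(g)=g .
$$
The vectors $(Y,\dots,Y)$ and $(Y,0,\dots,0)$ show that $x_1\le1/(4r)$ and
$x_n\ge r/4$. Thus at least a power of $n$ is needed on each side of
Theorem~\ref{T1}.
\end{EX}

\section{The finiteness problem}\label{s6}

\begin{THM}\label{T2}
The simply connected manifold $M=(SO(12)/SO(8))^8$ is a homogeneous space $G/H$
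of a compact Lie group such that
\begin{enumerate}
\item $\fg/\fh$ is a sum of $25$ pairwise inequivalent non-trivial irreducible
$H$-modules;
\item the algebraic Einstein equation $\ric(g)=g$ has a two-parameter family of
distinct real solutions, of signature $(296,8)$.
\end{enumerate}
\end{THM}

In this section we define $G/H$ and prove (1).

Write $\RR^{12}=\mathbb H\oplus\RR^8$ and $Q(X,Y)=-\tr XY$ on
$\mathfrak{so}(12)$, so that $B=-10Q$. A unit quaternion $q$ acts on $\mathbb H$
by $\theta_+(q)y=qy$ and $\theta_-(q)y=y\bar q$, and trivially on $\RR^8$. Let
$\mathbf i_1,\mathbf i_2,\mathbf i_3$ be the imaginary units. The six elements
$E^\pm_\alpha=d\theta_\pm(\mathbf i_\alpha/2)$ form an orthonormal basis of
$\mathfrak{so}(4)$. We have $(E^\pm_\alpha)^2=-1/4$ on $\mathbb H$,
$[E^+_\alpha,E^-_\beta]=0$, and $[E^\pm_1,E^\pm_2]=E^\pm_3$ together with its
cyclic permutations.

Let $V=\{0,p_1,p_2,p_3\}$ be the Klein four-group, and
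$\Gamma=\mathbb Z_2\times V$. Consider the groups of functions
$$
G^0=SO(12)^\Gamma,\qquad H^0=SO(8)^\Gamma,
$$
and extend $Q$ to $\fg$ as the orthogonal sum. Define a function $q_*$ on
$\Gamma$ by $q_*(\sigma,0)=1$ and $q_*(\sigma,p_\alpha)=\mathbf i_\alpha$. Let
$\Sigma$ be the group of automorphisms of $G^0$ generated by
\begin{enumerate}
\item[(a)] the translations of $\Gamma$;
\item[(b)] the conjugations by the constant functions
$\theta_\pm(\mathbf i_\alpha)$;
\item[(c)] the conjugations by the two functions $\theta_\pm\circ q_*$.
\end{enumerate}
It is finite and preserves $H^0$ and $Q$. We put
$$
G=G^0\rtimes\Sigma,\qquad H=H^0\rtimes\Sigma .
$$
Then $G/H=G^0/H^0=M$ and $\fm=\fk+\fp$, where $\fk=\mathfrak{so}(4)^\Gamma$ has
dimension $48$ and $\fp=(\mathbb H\otimes\RR^8)^\Gamma$ has dimension $256$.

The vectors $e^\pm_{\alpha,\phi}=8^{-1/2}\phi\,E^\pm_\alpha$, where $\phi$ runs
over the characters of $\Gamma$, form an orthonormal basis of $\fk$. The non-zero
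brackets are
\begin{equation}\label{br}
[e^\pm_{1,\phi},e^\pm_{2,\psi}]=8^{-1/2}e^\pm_{3,\phi\psi}
\quad\text{and cyclically.}
\end{equation}
For $\eps,\eta\in\{1,-1\}$ let $\fm^\pm_\alpha(\eps,\eta)$ be the plane spanned
by the two vectors $e^\pm_{\alpha,\phi}$ with $\phi(1,0)=\eps$ and
$\phi(0,p_\alpha)=\eta$.

\begin{LEM}\label{L5}
The $24$ planes $\fm^\pm_\alpha(\eps,\eta)$ and the space $\fp$ are pairwise
inequivalent irreducible $H$-modules.
\end{LEM}

\begin{proof}
The group $H^0$ acts trivially on $\fk$. The subgroup generated by (a) and (b)
acts on the $48$ basis vectors by pairwise distinct characters: (a) detects
$\phi$, and (b) detects $\alpha$ and the sign $\pm$. Let $\chi_\alpha$ be the
character of $\Gamma$ with kernel $\mathbb Z_2\times\{0,p_\alpha\}$. Then
$q_*\mathbf i_\alpha q_*^{-1}=\chi_\alpha\mathbf i_\alpha$. So conjugation by
$\theta_\pm\circ q_*$ interchanges $e^\pm_{\alpha,\phi}$ and
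$e^\pm_{\alpha,\phi\chi_\alpha}$, and fixes the vectors with the opposite sign.
The interchanged pairs are exactly the bases of our planes. Hence the planes are
invariant, irreducible and pairwise inequivalent.

The eight summands $\mathbb H\otimes\RR^8$ of $\fp$ are its isotypic components
under $H^0$, and all are non-trivial. Each is irreducible under $H^0$ together
with (b), since products of left and right multiplications span
$\operatorname{End}_\RR(\mathbb H)$. The translations permute the summands
transitively. The lemma follows.
\end{proof}

\section{Quadratic equations and proof of Theorem~\ref{T2}}\label{s7}

Let $g$ be equal to $wQ$ on $\fp$ and to $x^\pm_\alpha(\eps,\eta)Q$ on
$\fm^\pm_\alpha(\eps,\eta)$. We write down \eqref{E} in the basis
$e^\pm_{\alpha,\phi}$, completed by an orthonormal basis of $\fp$. Note that
$[\fp,\fp]\subset\fh+\fk$, and that $(\ad e^\pm_{\alpha,\phi})^2=-1/32$ on $\fp$.

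Let $e_i\in\fp$. Then $\sum_k[ijk]=1/32$ for each $e_j\in\fk$. So
$\sum_{j,k}[ijk]=3$ and $h_i=(10-3)/2$. Since
$(w^2-(x_j-w)^2)/(x_jw)=2-x_j/w$, equation \eqref{E} becomes
\begin{equation}\label{base}
w=5-\frac1{64\,w}\sum_{e_j\in\fk}x_j .
\end{equation}

The equations on $\fk$ are the same for the two signs $\pm$ and do not mix them,
so we omit the sign. Introduce the mean values
$$
a_\alpha(\eps)=\frac12\sum_\eta x_\alpha(\eps,\eta),\qquad
s_\alpha(\eps)=\frac12\sum_\eta\frac1{x_\alpha(\eps,\eta)},
$$
and the convolution $(f*f')(\eps)=\frac12\sum_{\eps'}f(\eps')f'(\eps\eps')$.
Explicitly,
\begin{equation}\label{conv}
(f_0+\eps f_1)*(f_0'+\eps f_1')=f_0f_0'+\eps f_1f_1' .
\end{equation}

\begin{LEM}\label{L6}
Let $\{\alpha,\beta,\gamma\}=\{1,2,3\}$. Equation \eqref{E} for
$x=x_\alpha(\eps,\eta)$ is
\begin{equation}\label{quad}
\Bigl(\frac4{w^2}+(s_\beta*s_\gamma)(\eps)\Bigr)x^2-2x
+\bigl(2-(a_\beta*s_\gamma+a_\gamma*s_\beta)(\eps)\bigr)=0 .
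\end{equation}
It holds for all $\eps$ and $\eta$ if $a_\alpha$ and $s_\alpha$ do not vanish and
\begin{equation}\label{red}
\frac1{a_\alpha}=\frac4{w^2}+s_\beta*s_\gamma,\qquad
\frac1{s_\alpha}=2-a_\beta*s_\gamma-a_\gamma*s_\beta .
\end{equation}
\end{LEM}

\begin{proof}
Let $e_i=e_{\alpha,\phi}$. Then $h_i=0$. The pairs $e_j,e_k\in\fp$ have
$\sum[ijk]=256/32=8$, and contribute $2x^2/w^2$ to \eqref{E}. By \eqref{br}, the
pairs in $\fk$ contribute one half of the mean value of
$$
\frac{x^2}{x_jx_k}-\frac{x_j}{x_k}-\frac{x_k}{x_j}+2,
\qquad e_j=e_{\beta,\psi},\quad e_k=e_{\gamma,\phi\psi},
$$
over the eight characters $\psi$. The elements $(1,0)$, $(0,p_\beta)$,
$(0,p_\gamma)$ form a basis of $\Gamma$. So the label $\eps$ of $e_j$ and the
labels $\eta$ of $e_j$ and $e_k$ run independently over $\pm1$, while the
product of the two labels $\eps$ is $\phi(1,0)$. This gives \eqref{quad}.

The numbers $x_\alpha(\eps,\pm1)$ have sum $2a_\alpha(\eps)$ and product
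$a_\alpha(\eps)/s_\alpha(\eps)$. So they are the roots of
$x^2/a_\alpha(\eps)-2x+1/s_\alpha(\eps)$, which proves the second assertion.
\end{proof}

The quadratic equation for the scale of a fibre goes back to Jensen \cite{Je}.
Here both of its roots occur in one metric, and the other equations involve only
their symmetric functions.

\begin{proof}[Proof of Theorem~\ref{T2}]
Assertion (1) is Lemma~\ref{L5}. To prove (2), take any numbers $u,v$ with
$$
0<u,v<1,\qquad uv=\frac{\sqrt2}4 .
$$
Write $\rho(\eps)=8-4\sqrt2\,\eps$, so that $\rho(\eps)>2$, and put
\begin{equation}\label{sol}
\begin{gathered}
w=4,\qquad
x_3(\eps,\eta)=\rho(\eps)+\eta\sqrt{\rho(\eps)^2-2\rho(\eps)},\\
x_1(\eps,\eta)=4\bigl(1+\eta\sqrt{1-\eps u}\,\bigr),\qquad
x_2(\eps,\eta)=4\bigl(1+\eta\sqrt{1-\eps v}\,\bigr).
\end{gathered}
\end{equation}
All these numbers are real and non-zero. Their mean values are
$$
a_1=a_2=4,\quad a_3=8-4\sqrt2\,\eps,\qquad
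s_1=\frac\eps{4u},\quad s_2=\frac\eps{4v},\quad s_3=\frac12 .
$$
Using \eqref{conv} and $4/w^2=1/4$, we verify the six equations \eqref{red}:
\begin{align*}
\tfrac14+s_2*s_3&=\tfrac14=\frac1{a_1},&
2-a_2*s_3-a_3*s_2&=\frac{\sqrt2\,\eps}v=4u\eps=\frac1{s_1},\\
\tfrac14+s_1*s_3&=\tfrac14=\frac1{a_2},&
2-a_1*s_3-a_3*s_1&=\frac{\sqrt2\,\eps}u=4v\eps=\frac1{s_2},\\
\tfrac14+s_1*s_2&=\frac{2+\sqrt2\,\eps}8=\frac1{a_3},&
2-a_1*s_2-a_2*s_1&=2=\frac1{s_3}.
\end{align*}

Now use \eqref{sol} for both signs $\pm$, with independent parameters
$u^+,u^-\in(\sqrt2/4,1)$. For each sign the sum of the $24$ numbers $x_j$ is
$4\sum_{\alpha,\eps}a_\alpha(\eps)=128$. So \eqref{base} reads $4=5-256/256$, and
holds as well.

Distinct pairs $(u^+,u^-)$ give distinct solutions. The only negative
coefficients are $x^\pm_1(-1,-1)$ and $x^\pm_2(-1,-1)$, each of multiplicity $2$.
Hence the signature is $(296,8)$.
\end{proof}

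Taking direct products of $k$ copies of $G/H$, we obtain:

\begin{COR}
For every $k\ge1$ there is a compact simply connected homogeneous space with a
simple spectrum and $25k$ irreducible submodules, on which the real solutions of
$\ric(g)=g$ form a set of dimension at least $2k$.
\end{COR}

\begin{REM}
The family is not produced by scaling, since the Einstein constant is fixed. Nor
is it an orbit of the normalizer: $\fm$ contains no trivial submodule, so
$N_G(H)/H$ is finite. The construction needs the functions $s_1$ and $s_2$ to be
odd in $\eps$. For this reason it gives no positive definite solutions.
\end{REM}

\end{document}
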